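# Global weak solutions without vacuum and with local energy balance for non-isothermal Richards flow with cross-diffusion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Daus, Milišić and Zamponi proved sequential stability of variational entropy solutions for a non-isothermal multicomponent Richards model. Their theorem presupposes smooth solutions, allows vacuum in the limit, and gives only the space-integrated energy balance. We prove large-data global existence for a wider range of exponents and without their compatibility conditions. Our solutions have no vacuum, so all constitutive laws hold almost everywhere. For all their exponents outside a bounded set, the solutions also satisfy the local energy balance. This last step uses an optimal transport estimate for the temperature.

## 1. Model and results

### 1.1 The model

We study the model of [1]. Let $\Omega\subset\mathbb R^3$ be a bounded Lipschitz domain, let $\mathcal T>0$ be arbitrary, and put $Q=\Omega\times(0,\mathcal T)$ and $\Gamma=\partial\Omega\times(0,\mathcal T)$. The unknowns are the partial densities $\vec\rho=(\rho_1,\dots,\rho_N)$, the temperature $T$ and the saturation $S$.

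Let $\rho=\sum_i\rho_i$ and $\ell=\log T$. Let $\Pi$ be the orthogonal projection onto $\mathbf 1^\perp$, where $\mathbf 1=(1,\dots,1)$. With constants $c_w,c_s,p_{at}>0$, set

$$P=p+p_{at}=(\gamma-1)\rho^\gamma+\rho T,\qquad w_i=\frac{\mu_i}T=\frac{\gamma\rho^{\gamma-1}}T+\log\rho_i+1-c_w\ell,\qquad z=\Pi w,$$

$$E_w=\rho^\gamma+c_w\rho T+p_{at},\qquad \Sigma_w=-\sum_i\rho_i\log\rho_i+c_w\rho(\ell+1),\qquad H=E_w+p .$$

The total energy and entropy densities are

$$E=\Phi\Big(SE_w+\int_S^1P_c\Big)+(1-\Phi)c_sT,\qquad \Sigma=\Phi S\Sigma_w+(1-\Phi)(c_s-1+c_s\ell).$$

With $\lambda=K(x)k_r(S)/\nu(T)$, the fluxes are

$$v=-\lambda\nabla P,\qquad J_i=L_{i0}\nabla\frac1T-\sum_jL_{ij}\nabla w_j,\qquad q=-\kappa(T)\nabla T+\sum_jL_{j0}\nabla w_j .$$

The system is

$$\partial_t(\Phi S\rho_i)+\operatorname{div}(\rho_iv+J_i)=r_i(z),\qquad \partial_tE+\operatorname{div}(Hv+q)=0,\qquad \partial_tf(S)+P_c(S)+p=0. \tag{1}$$

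On $\Gamma$ we impose $v\cdot n=0$, $J_i\cdot n=(b(z-z_0))_i$ and $q\cdot n=\alpha(T-T_0)$. Here $\alpha\ge0$, $T_0>0$ and $z_0\in\mathbf 1^\perp$ are constant, and $b$ is a constant symmetric positive semidefinite matrix with $b\mathbf 1=0$.

Throughout, $c,C$ denote positive constants. We assume the following.

- **(A1)** $\Phi$ and $K$ are measurable, with $c\le\Phi\le1-c$ and $c\le K\le C$. The viscosity $\nu$ is continuous with $c\le\nu\le C$. The function $k_r\in C[0,1]$ is positive on $(0,1]$.
- **(A2)** $P_c:(0,1)\to[0,\infty)$ is continuous and nonincreasing, with $p_{at}<P_c(0+)\le\infty$. Moreover $f\in C[0,1)\cap C^1(0,1)$, $f(1-)=-\infty$, and $\sup_{[s,1)}f'<0$ for every $s\in(0,1)$.
- **(A3)** $\kappa$ is continuous and $c(1+T^\beta)\le\kappa(T)\le C(1+T^\beta)$.
- **(A4)** $L_{ij}=L_{ji}$ and $L_{i0}$ are continuous in $(\vec\rho,T)\in(0,\infty)^{N+1}$. They satisfy $c|\Pi y|^2\le y\cdot Ly\le C|\Pi y|^2$, $|L_{i0}|\le CT$ and $\sum_iL_{i0}=0$.
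- **(A5)** $r:\mathbf 1^\perp\to\mathbf 1^\perp$ is continuous, with $-r(z)\cdot z\ge c|z|^a$ and $|r(z)|\le C(1+|z|^{a-1})$ for some $a>2$.
- **(A6)** $\rho_{i,in}>0$, $T_{in}>0$ and $0<S_{in}<1$ a.e., and $E_{in},\Sigma_{in},f(S_{in})\in L^1(\Omega)$.

By (A4), $w$ may be replaced by $z$ in $J_i$ and $q$. We put

$$s_0=\operatorname{ess\,inf}S_{in}\ge0,\qquad B(s)=\int_0^s\sqrt{-f'},\qquad \mathcal K(T)=\int_0^T\kappa,$$

$$\mathcal J=\Sigma_wv-\sum_iz_iJ_i+\frac qT,\qquad \mathcal B=\alpha\Big(\frac{T_0}T-1\Big)+z\cdot b(z-z_0),$$

$$\mathcal D=\frac\lambda T|\nabla P|^2+\sum_{i,j}L_{ij}\nabla z_i\cdot\nabla z_j+\kappa|\nabla\ell|^2-r\cdot z+\frac\Phi T|\partial_tB(S)|^2 .$$

### 1.2 What was known

The best result I know for (1) is the main theorem of Daus, Milišić and Zamponi [1]. It states that a sequence of smooth solutions with convergent data has a subsequence converging to a variational entropy solution. It assumes

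- $\gamma>2$ and $\beta>\max\{2,\gamma/(\gamma-2)\}$;
- Sobolev regularity of $f(S_{in})$;
- power laws for $k_r$ and $P_c$ at $0$;
- three inequalities coupling $f$, $P_c$ and $k_r$.

Two limitations are stated in [1]. First, the set $\{\rho=0\}$ may have positive measure, and the chemical potentials and reaction rates are not identified on it. Second, the local energy balance is given up, because the flux $Hv$ lacks compactness.

Existence of variational entropy solutions, again with only the integrated energy balance, was announced in [2]. The current version of [1] does not contain that result. Existence is known for an isothermal incompressible relative of (1) [3], for which a numerical scheme is studied in [4]. Related heat-conducting mixture models are treated in [5, 6].

### 1.3 New results

**Theorem 1 (existence without vacuum).** Assume (A1)–(A6) and

$$\gamma>1,\qquad\beta>1,\qquad\frac1\gamma+\frac2{\beta+1}<\frac53. \tag{2}$$

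If $s_0=0$, assume also

$$\frac2\gamma+\frac1{\beta+2/3}<1. \tag{3}$$

Then there is $(\vec\rho,T,S)$ with
$$\rho_i>0\quad(1\le i\le N),\qquad T>0,\qquad 0<S<1\qquad\text{a.e. in }Q$$
for which all the constitutive formulas of §1.1 hold a.e. It satisfies $\ell,T^{\beta/2},z\in L^2(0,\mathcal T;H^1)$, $E,\Sigma\in L^\infty(0,\mathcal T;L^1)$, $\partial_tS\in L^1(Q)$, and $\nabla P\in L^1(\Omega\times(\delta,\mathcal T))$ for all $\delta>0$.

For every $\varphi\in C^1(\overline Q)$ with $\varphi(\mathcal T)=0$,

$$-\int_Q\big(\Phi S\rho_i\partial_t\varphi+(\rho_iv+J_i)\cdot\nabla\varphi+r_i\varphi\big)+\int_\Gamma(b(z-z_0))_i\varphi=\int_\Omega\Phi S_{in}\rho_{i,in}\varphi(0). \tag{4}$$

If also $\varphi\ge0$, then

$$-\int_Q(\Sigma\partial_t\varphi+\mathcal J\cdot\nabla\varphi)-\int_\Omega\Sigma_{in}\varphi(0)\ge\int_Q\mathcal D\varphi+\int_\Gamma\mathcal B\varphi. \tag{5}$$

For a.e. $t$,

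$$\int_\Omega E(t)+\alpha\int_0^t\!\int_{\partial\Omega}(T-T_0)=\int_\Omega E_{in},\qquad f(S(t))=f(S_{in})-\int_0^t(P_c(S)+p). \tag{6}$$

All terms in (4)–(6) are integrable.

Write $Hv+q=F-\nabla\mathcal K(T)$, where $F=Hv+\sum_jL_{j0}\nabla z_j$.

**Theorem 2 (local energy balance).** Assume in addition that

$$\beta>5,\qquad\text{or}\qquad\beta\ge2\ \text{ and }\ \gamma>\max\Big\{3,\frac6{\beta-1}\Big\}. \tag{7}$$

Then the solution constructed in Theorem 1 satisfies $T\in L^{\beta+4/3}_{loc}(Q)$, $F\in L^1_{loc}(Q)$, and

$$-\int_Q\big(E\partial_t\varphi+F\cdot\nabla\varphi+\mathcal K(T)\Delta\varphi\big)+\alpha\int_\Gamma(T-T_0)\varphi=\int_\Omega E_{in}\varphi(0) \tag{8}$$

for all $\varphi\in C^2(\overline Q)$ with $\varphi(\mathcal T)=0$ that vanish near $\Gamma$ and near $t=0$.

If $s_0>0$, then $\varphi$ need not vanish near $t=0$. If $\partial\Omega\in C^2$, vanishing near $\Gamma$ can be replaced by $\partial_n\varphi=0$ on $\Gamma$.

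**Comparison with [1].** Relations (4)–(6) form the variational entropy formulation of [1]; the measure appearing there is the defect in (5). Condition (2) holds for every $\gamma>1$ when $\beta\ge2$. All exponents allowed in [1] satisfy (2) and (3). They also satisfy (7), except for some pairs with $\beta\le5$ and $\gamma<6$.

The Sobolev regularity of the data, the power laws and the coupling inequalities are not needed. We ask for slightly more in one place: (A2) keeps $f'$ away from zero on $[s,1)$, whereas [1] takes $f$ to be $C^1$ and strictly decreasing. The example in [1] satisfies (A2). We do not claim uniqueness, or equality in (5).

**Methods.** Time discretization in entropy variables follows [7, 6]. We design the regularization so that it also preserves a renormalized total mass balance, in the spirit of DiPerna and Lions. This is what excludes vacuum. Lemma 9 is a time-discrete form of an estimate of Bogachev, Krylov and Röckner for Fokker–Planck equations [8]. We prove it with Brenier maps, as in Serre's compensated integrability [9].

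## 2. Three standard tools

"Bounded in $L^{1+}$" means bounded in $L^\sigma$ for some $\sigma>1$. We write $\|\cdot\|_\sigma$ for the norm of $L^\sigma(\Omega)$.

**(T1)** If $|g|\le M$ on half of $\Omega$, Poincaré's inequality gives $\|g\|_6+\|g\|_{H^1}\le C(M+\|\nabla g\|_2)$. Also, by Hölder's inequality,
$$\int_\Omega|g|^{\sigma+2/3}\le\|g\|_{3\sigma}^\sigma\|g\|_1^{2/3}.$$

**(T2)** Suppose $a_n\to a$ a.e. with $a$ finite, $g_n\rightharpoonup g$ in $L^1$, and $a_ng_n$ is equi-integrable. Then $a_ng_n\rightharpoonup ag$ in $L^1$. This follows from the Dunford–Pettis and Egorov theorems.

**(T3)** (Kruzhkov's argument.) Call a bounded sequence $g_n$ in $L^1(Q)$ *space-regular* if, for all $\Omega'\Subset\Omega$,
$$\lim_{h\to0}\limsup_n\int_0^{\mathcal T}\!\!\int_{\Omega'}|g_n(x+h,t)-g_n(x,t)|=0 .$$
Suppose also that $t\mapsto\int_\Omega g_n\phi$ has total variation at most $C\|\phi\|_{C^1}$ for all $0\le\phi\in C^1_c(\Omega)$. Then a subsequence converges a.e. to a finite limit. Indeed, spatial mollifications of fixed width are bounded in $BV(\Omega'\times(0,\mathcal T))$, and they approximate $g_n$ in $L^1$.

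A continuous function (defined on a closed set) of finitely many space-regular sequences is space-regular whenever it is equi-integrable. This follows from Chebyshev's inequality and uniform continuity on compact sets.

## 3. The approximate problem

Let $\tau=2^{-n}\mathcal T$. For a sequence $(g^k)$ with $g^0=g_{in}$, write $g=g^k$, $g^-=g^{k-1}$ and $Dg=(g-g^-)/\tau$. We identify the sequence with the function equal to $g^k$ on $((k-1)\tau,k\tau]$. For approximate solutions, $\partial_t$ in $\mathcal D$ is replaced by $D$.

### 3.1 The saturation step

Given $S^-\in(0,1)$ and $P>0$, define $S$ by

$$Df(S)+P_c(S)+P-p_{at}=0. \tag{9}$$

The function $f+\tau P_c$ decreases strictly and continuously from a value above $f(0)+\tau p_{at}$ to $-\infty$. Hence there is a unique solution $S\in(0,1)$, and it depends continuously on $(S^-,P)$.

Fix $s_*\in(0,1)$ with $c_*:=P_c(s_*)-p_{at}>0$. By (9),

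$$S\le s_*\quad\Longrightarrow\quad Df(S)\le-c_*\ \text{ and }\ S^-<S. \tag{10}$$

Induction gives $f(S^k)\le\max\{f(s_*),f(S_{in})-c_*k\tau\}$. Therefore

$$S(t)\ge\min\{s_*,S_{in}\},\qquad S(t)\ge\underline s(t):=f^{-1}\big(\max\{f(s_*),f(s_0)-c_*t\}\big). \tag{11}$$

The function $\underline s$ is nondecreasing and is positive for $t>0$. If $s_0>0$, then also $\underline s(0)>0$.

**Lemma 3.** For any two positive states related by (9),
$$D\Sigma\ge\frac{DE}T-w\cdot D(\Phi S\vec\rho)+\frac\Phi T|DB(S)|^2 .$$

*Proof.* The free energy $\Psi(\vec\rho,T)=E_w-T\Sigma_w$ is convex in $\vec\rho$, with gradient $\mu=Tw$, and $\Psi=\mu\cdot\vec\rho-p$. Hence
$$E_w^--T\Sigma_w^-=\Psi(\vec\rho^{\,-},T)+c_w\rho^-\Big(T^--T-T\log\frac{T^-}T\Big)\ge\mu\cdot\vec\rho^{\,-}-p .$$
Multiply by $S^-$ and subtract the identity $S(E_w-T\Sigma_w)=S(\mu\cdot\vec\rho-p)$. This gives
$$TD(S\Sigma_w)\ge D(SE_w)-\mu\cdot D(S\vec\rho)+p\,DS .$$
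Concavity of $\log$ gives $TD\ell\ge DT$. Monotonicity of $P_c$ gives $0\ge D\int_S^1P_c+P_c(S)DS$. Add these three inequalities with weights $\Phi$, $(1-\Phi)c_s$ and $\Phi$. Finally, by (9) and Cauchy–Schwarz, $(P_c+p)DS=-Df(S)\,DS\ge|DB(S)|^2$. ∎

Direct calculation gives

$$\frac{\nabla P}T=\sum_i\rho_i\nabla w_i-H\nabla\frac1T,\qquad \Sigma_w=\frac HT-\vec\rho\cdot w. \tag{12}$$

Since $T-\ell-1\ge c(T+|\ell|)-C$ and $\gamma>1$, we also have

$$E-\Sigma\ge c\,(E+|\Sigma|+|\ell|)-C,\qquad E\ge c\,(SP+T). \tag{13}$$

### 3.2 The scheme

Put $\theta=1-1/T$ and write $w=\xi\mathbf 1+z$. The variable $U=(w,\theta)\in\mathbb R^N\times(-\infty,1)$ determines a positive state smoothly. Indeed $\rho_i=\rho e^{z_i}/\sum_je^{z_j}$, where $\rho$ is the unique solution of

$$\log\rho+\frac{\gamma\rho^{\gamma-1}}T+1-c_w\ell=\xi+\log\sum_je^{z_j}. \tag{14}$$

The saturation is then given by (9).

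Let $m=3\beta>3$ and $X=W^{1,m}(\Omega;\mathbb R^{N+1})$. This space embeds compactly in $C(\overline\Omega)$. Define
$$\langle y,\phi\rangle_{\varepsilon,g}=\int_\Omega g\big(\varepsilon^2|\nabla y|^{m-2}\nabla y\cdot\nabla\phi+\varepsilon|y|^{m-2}y\cdot\phi\big).$$
For $V=(\phi,\varphi)\in X$ with $\phi=\bar\phi\mathbf 1+\Pi\phi$, and for $\varepsilon,\varepsilon_1\in(0,1)$, put
$$\mathcal R(U,V)=\langle\xi,\bar\phi\rangle_{\varepsilon_1,1}+\langle z,\Pi\phi\rangle_{\varepsilon,1}+\langle\theta,\varphi\rangle_{\varepsilon,T^m},$$
$$\mathcal A(U,V)=-\int_\Omega\Big(\sum_i(\rho_iv+J_i)\cdot\nabla\phi_i+(Hv+q)\cdot\nabla\varphi\Big),$$
$$\mathcal L(U,V)=\int_\Omega\big(\phi\cdot D(\Phi S\vec\rho)+\varphi DE-r\cdot\phi\big)+\int_{\partial\Omega}\big(\phi\cdot b(z-z_0)+\alpha(T-T_0)\varphi\big).$$
One time step consists in finding $U\in X$ with $\max\theta<1$ such that

$$\mathcal L(U,V)+\mathcal A(U,V)+\mathcal R(U,V)=0\qquad\text{for all }V\in X. \tag{15}$$

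**Lemma 4.** Every step has a solution. Uniformly in $\tau,\varepsilon,\varepsilon_1$,

$$\sup_t\int_\Omega(E+|\Sigma|+|\ell|)+\int_Q\mathcal D+\int_0^{\mathcal T}\mathcal R(U,U)\le C. \tag{16}$$

*Proof.* By (12), the integrand of $\mathcal A$ is
$$\lambda T\Big(\sum_i\rho_i\nabla w_i+H\nabla\theta\Big)\cdot\Big(\sum_i\rho_i\nabla\phi_i+H\nabla\varphi\Big)+\sum_{i,j}L_{ij}\nabla w_j\cdot\nabla\phi_i$$
$$+\,\kappa T^2\nabla\theta\cdot\nabla\varphi+\sum_iL_{i0}(\nabla\theta\cdot\nabla\phi_i-\nabla w_i\cdot\nabla\varphi).$$
With frozen coefficients this is bilinear, and it is nonnegative for $V=U$.

Let $\mathcal O_R\subset C(\overline\Omega;\mathbb R^{N+1})$ be the bounded open set defined by $|w|<R$ and $-R<\theta<1-1/R$, with $R>1$. For $\tilde U\in\overline{\mathcal O_R}$ and $h\in[0,1]$, evaluate the coefficients of $\mathcal A$ and the weight $T^m$ at $\tilde U$, and solve
$$\mathcal R_{\tilde U}(U,V)+h\mathcal A_{\tilde U}(U,V)+h\mathcal L(\tilde U,V)=0\qquad\text{for all }V\in X .$$
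The quantities computed from $\tilde U$ are uniformly bounded, by (11). The previous masses and energy lie in $L^1\subset X^*$. The operator is continuous and uniformly monotone, with modulus $c\|U-U'\|_X^m$. By the Browder–Minty theorem there is a unique solution, and it is bounded in $X$ uniformly in $(\tilde U,h)$.

Uniform monotonicity and dominated convergence show that $U$ depends continuously on $(\tilde U,h)$. We have thus defined a compact homotopy in $C(\overline\Omega)$. At $h=0$ it is the constant map $0\in\mathcal O_R$.

At a fixed point with $h>0$, take $V=U$. The boundary terms are bounded below, so Lemma 3 gives

$$D\int_\Omega(E-\Sigma)+\int_\Omega\mathcal D+\frac1h\mathcal R(U,U)\le C. \tag{17}$$

Note that $T\nabla\theta=\nabla\ell$ and $T\theta=T-1$. Hence (13) and (17) bound $w$ and $\ell$ in $W^{1,m}$, independently of $h$ and $R$. For large $R$ there is therefore no fixed point on $\partial\mathcal O_R$. The Leray–Schauder degree yields a fixed point at $h=1$. Summing (17) over the steps gives (16). ∎

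From (16) and (T1) we obtain the uniform bounds

$$\ell,\ z,\ T^{\beta/2}\ \text{ in }L^2(0,\mathcal T;H^1),\qquad z\ \text{ in }L^a(Q),\qquad T\ \text{ in }L^\beta(0,\mathcal T;L^{3\beta})\cap L^{\beta+2/3}(Q). \tag{18}$$

### 3.3 Choice of the parameters

Let $W=(1+\rho)^{(\gamma-2)_+}$ and $\mathcal E=\mathcal E_1+\mathcal E_2$, where
$$\mathcal E_1=\varepsilon^2(1+|z|)|\nabla z|^{m-1}+\varepsilon|z|^{m-1}+(1+T)\big(\varepsilon^2|\nabla\ell|^{m-1}+\varepsilon|T-1|^{m-1}\big),$$
$$\mathcal E_2=\varepsilon_1^2|\nabla\xi|^{m-1}\big(|\xi|+W(1+|\nabla\ell|+|\nabla z|)\big)+\varepsilon_1W|\xi|^{m-1}.$$

**Lemma 5.** For each $\tau$ one can choose $\varepsilon$, and then $\varepsilon_1$, so that $\int_Q\mathcal E\le\tau$.

*Proof.* By (16), the $L^m(Q)$ norms of $\nabla z$ and $\nabla\ell$ are $O(\varepsilon^{-2/m})$, and those of $z$ and $T-1$ are $O(\varepsilon^{-1/m})$. Those of $\nabla\xi$ and $\xi$ are $O(\varepsilon_1^{-2/m})$ and $O(\varepsilon_1^{-1/m})$. Since $m=3\beta$, (18) gives $\|T^k\|_m\le C_\tau$. Hölder's inequality yields $\int_Q\mathcal E_1\le C_\tau\varepsilon^{1/m}$, uniformly in $\varepsilon_1$. Fix $\varepsilon$ so that this is at most $\tau/2$.

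From now on constants in this proof may depend on $\tau$ and $\varepsilon$. The functions $z^k,\ell^k$ are bounded in $W^{1,m}\subset L^\infty$. By (14), $\rho^{\gamma-1}\le C(1+|\xi|)$. Hence $W\le C(1+|\xi|)^\varsigma$ with $\varsigma=(\gamma-2)_+/(\gamma-1)<1$. Also $\|\xi\|_\infty\le C\varepsilon_1^{-2/m}$. Thus
$$\int_Q\mathcal E_2\le C\big(\varepsilon_1^{1/m}+\varepsilon_1^{2(1-\varsigma)/m}+\varepsilon_1^{(1-\varsigma)/m}\big),$$
which is at most $\tau/2$ for small $\varepsilon_1$. ∎

We fix these parameters. This leaves one sequence of approximate solutions, indexed by $n$; we usually omit the index. Note that

$$|\mathcal R(U,V)|\le C\|V\|_{W^{1,\infty}}\int_\Omega\mathcal E. \tag{19}$$

**Lemma 6.** Let $0\le\varphi\in C^1(\overline\Omega)$. At every step,

$$\int_\Omega(\varphi D\Sigma-\mathcal J\cdot\nabla\varphi)\ge\int_\Omega\mathcal D\varphi+\int_{\partial\Omega}\mathcal B\varphi-C\|\varphi\|_{C^1}\int_\Omega\mathcal E. \tag{20}$$

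If $\psi=\psi(\rho)$ is $C^2$ and convex, with $|\psi'|+\rho\psi''\le C_\psi W$, then

$$\int_\Omega\varphi\big(D(\Phi S\psi)+\lambda\rho\psi''\nabla P\cdot\nabla\rho\big)\le\int_\Omega\big(\Phi(\psi-\rho\psi')\varphi DS+\rho\psi'v\cdot\nabla\varphi\big)+CC_\psi\|\varphi\|_{C^1}\int_\Omega\mathcal E. \tag{21}$$

*Proof.* For (20), take $V=(w\varphi,-\varphi/T)$ in (15), and use Lemma 3 and (12). In $\mathcal R$, discard the nonnegative terms $\varphi|\nabla\xi|^m$, $\varphi|\xi|^m$, $\varphi|\nabla z|^m$, $\varphi|z|^m$ and $\varphi|\nabla\ell|^m$. The remaining terms are bounded by $C\|\varphi\|_{C^1}\mathcal E$.

For (21), take $V=(\psi'(\rho)\varphi\mathbf 1,0)$. The diffusion, reaction and boundary terms cancel. Convexity gives
$$D(S\psi)\le\psi'D(S\rho)+(\psi-\rho\psi')DS.$$
It remains to estimate $\mathcal R$. Differentiating (14), with $y=\gamma\rho^{\gamma-1}/T$, gives
$$(1+(\gamma-1)y)\nabla\log\rho=\nabla\xi+(y+c_w)\nabla\ell+\sum_j\frac{\rho_j}\rho\nabla z_j .$$
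Hence $\nabla\xi\cdot\nabla\rho\ge-C\rho|\nabla\xi|(|\nabla\ell|+|\nabla z|)$. It follows that $\mathcal R(U,V)\ge-CC_\psi\|\varphi\|_{C^1}\int_\Omega\mathcal E$. ∎

## 4. Estimates and compactness

Call $\delta$ *admissible* if $\delta=2^{-j}\mathcal T$ with $j\ge1$, or if $\delta=0$ and $s_0>0$. We take $n$ large enough that $\delta$ is a grid time, and put $Q^\delta=\Omega\times(\delta,\mathcal T)$. By (11), the quantities $S$, $S^-$ and $\lambda$ are bounded below on $Q^\delta$. By (13) and (16), $P$ is then bounded in $L^\infty(\delta,\mathcal T;L^1)$.

### 4.1 Pressure and saturation

Let $\sigma_0=2\beta/(\beta+1)>1$. By Hölder's inequality,
$$\|\nabla P\|_{6\beta/(3\beta+1)}\le\|T^{-1/2}\nabla P\|_2\,\|T\|_{3\beta}^{1/2}.$$
The right side is bounded in $L^{\sigma_0}(\delta,\mathcal T)$. The Sobolev exponent of $6\beta/(3\beta+1)$ is $3\sigma_0$. Using (T1), we get the uniform bounds

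$$\nabla P\ \text{ in }L^{\sigma_0}(Q^\delta),\qquad P\ \text{ in }L^{\sigma_0}(\delta,\mathcal T;L^{3\sigma_0})\cap L^{\sigma_0+2/3}(Q^\delta). \tag{22}$$

The last inequality in (2) says exactly that $\sigma_0+\frac23>1+\frac1\gamma$.

**Lemma 7.** We have $DS\ge-C$. There is a nondecreasing function $\omega$, independent of $n$ and with $\omega(0+)=0$, such that at all grid times $t$,

$$\int_0^t\!\int_\Omega\big(P+P_c(S)+|Df(S)|+|DS|\big)\le\omega(t). \tag{23}$$

The sequences $P$, $P_c(S)$, $DS$, $E$ and $\Sigma$ are equi-integrable on $Q$.

*Proof.* Put $u=f(S)$ and $u_*=f(s_*)$. If $DS<0$, then $s_*<S<S^-$ by (10). Since $Du\le p_{at}$, (A2) gives $DS\ge-C$.

Write $u=\min\{u,u_*\}+\max\{u,u_*\}-u_*$. By (9) and (10),
$$|D\min\{u,u_*\}|\le C(1+SP),$$
and the right side is bounded in $L^\infty(0,\mathcal T;L^1)$. The term $\max\{u,u_*\}=f(\min\{S,s_*\})$ is a bounded, uniformly continuous function of $B(S)$. Moreover,
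$$\|B(S(t))-B(S_{in})\|_1\le\Big(\int_Q\frac{|DB(S)|^2}T\Big)^{1/2}\Big(\int_0^t\!\int_\Omega T\Big)^{1/2}\le C\sqrt t .$$
So $\|u(t)-u_{in}\|_1$ is bounded and tends to $0$ as $t\to0$, uniformly in $n$. The same holds for $\|S(t)-S_{in}\|_1$, because $f^{-1}$ is bounded and uniformly continuous.

Summing (9) in time now bounds the integral of $P+P_c(S)$, and hence that of $|Du|$. The inequality $|DS|\le DS+2C$ completes the proof of (23).

On $Q^\delta$ we have
$$P_c(S)+|DS|+E\le C_\delta(1+P+T),\qquad|\Sigma|\le C(1+P+(1+\rho)|\ell|).$$
These are bounded in $L^{1+}(Q^\delta)$ by (18) and (22); note that $\rho$ is bounded in $L^{\gamma+1}(Q^\delta)$ and $\gamma+1>2$. The integrals over $Q\setminus Q^\delta$ are uniformly small for small $\delta$, by (16) and (23). ∎

### 4.2 Fluxes

The function $Y=\rho^2T$ is bounded in $L^{1+}(Q)$. If $s_0>0$, this follows from $Y\le\rho P\le CP^{1+1/\gamma}$ and (22) with $\delta=0$. If $s_0=0$, it follows from (3), (18) and the bound for $\rho$ in $L^\gamma(Q)$ given by (23).

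For small $\eta>0$,
$$T\Sigma_w^2\le C_\eta\big(T+Y\rho^{2\eta}+YT^\eta+Y^{1-\eta}\rho^{2\eta}\big).$$
Hence $T\Sigma_w^2$ is bounded in $L^{1+}(Q)$ too. We also have
$$|v|\le C\sqrt{T\mathcal D},\qquad|J_i|\le C\sqrt{\mathcal D},\qquad|q|/T\le C(1+T^{\beta/2})\sqrt{\mathcal D}.$$
By (16), (18) and $a>2$, it follows that

$$v,\quad\rho v,\quad\Sigma_wv,\quad J_i,\quad z_iJ_i,\quad q/T,\quad r\qquad\text{are bounded in }L^{1+}(Q). \tag{24}$$

The same bounds hold separately for each summand in $J_i$, $z_iJ_i$ and $q/T$.

### 4.3 Convergence almost everywhere

Since $f$ and $P_c$ are both nonincreasing, (9) gives the contraction estimate
$$|u^k(x)-u^k(x')|\le|u^{k-1}(x)-u^{k-1}(x')|+\tau|P^k(x)-P^k(x')| .$$
The sequence $P$ is space-regular by (22) and (23). Summing over $k$ and using $u_{in}\in L^1$, we see that $u$ is space-regular. So is $S=f^{-1}(u)$. By (23) and (T3), a subsequence of $u$ converges a.e. to a finite limit. With (11), this gives $S_n\to S\in(0,1)$ a.e.

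The masses $\Phi S\rho_i$ and the entropy $\Sigma$ are continuous functions of
$$(\Phi,S,P,\ell,z)\in[0,1]^2\times[0,\infty)\times\mathbb R\times\mathbf 1^\perp .$$
Each argument is space-regular. By Lemma 7 the masses and the entropy are equi-integrable, so they are space-regular too.

For the masses, the variation bound in (T3) follows from (15), (19) and (24). For $\Sigma$, inequality (20) bounds the negative variation of $\int_\Omega\Sigma\phi$ for $\phi\ge0$. Then (16) bounds the total variation.

Along a subsequence, the masses and $\Sigma$ therefore converge a.e. Since $S>0$, we get $\rho_{i,n}\to\rho_i\ge0$ a.e. The entropy is affine in $\ell$, with slope $c_w\Phi S\rho+c_s(1-\Phi)\ge c$. Hence $\ell_n$ converges a.e. to a finite limit, and $T_n\to T>0$ a.e.

By Vitali's theorem, the sequences $\Phi S\rho_i$, $P$, $P_c(S)$, $E$ and $\Sigma$ converge in $L^1(Q)$. Summing (9) and passing to the limit gives the second identity in (6). By Lemma 7, $DS_n\rightharpoonup\partial_tS$ in $L^1(Q)$. By (24), $v_n\rightharpoonup v$ in $L^1(Q)$ along a subsequence. Applying (22) and (T2) on each $Q^\delta$ shows that $v=-\lambda\nabla P$.

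We will use summation by parts in the following form. If $g_n\to g$ in $L^1(Q)$, and $\varphi\in C^1(\overline Q)$ with $\varphi(\mathcal T)=0$, then
$$\int_Q\varphi Dg_n\to-\int_Qg\,\partial_t\varphi-\int_\Omega g_{in}\varphi(0).$$

## 5. Proof of Theorem 1

### 5.1 Absence of vacuum

For $\eta>0$, apply (21) with $\psi_\eta(\rho)=\eta/(\rho+\eta)$. Write $P_\rho=\gamma(\gamma-1)\rho^{\gamma-1}+T\ge T$. Then
$$\nabla P\cdot\nabla\rho=P_\rho|\nabla\rho|^2+\rho\nabla T\cdot\nabla\rho\ge-\frac{\rho^2|\nabla T|^2}{4T}.$$
Since $\rho^3\psi_\eta''\le2\eta$ and $\beta>1$, it follows that
$$\lambda\rho\psi_\eta''\nabla P\cdot\nabla\rho\ge-C\eta\,T|\nabla\ell|^2\ge-C\eta\,\mathcal D .$$

The functions $\psi_\eta$ and $\rho\psi_\eta'$ are continuous on $[0,\infty)$ and bounded by $1$ in absolute value. Let $0\le\varphi\in C^1(\overline Q)$ with $\varphi(\mathcal T)=0$. Letting $n\to\infty$ gives
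$$-\int_Q\Phi S\psi_\eta\partial_t\varphi-\int_\Omega\Phi S_{in}\psi_\eta(\rho_{in})\varphi(0)\le\int_Q\big(\Phi(\psi_\eta-\rho\psi_\eta')\varphi\,\partial_tS+\rho\psi_\eta'v\cdot\nabla\varphi\big)+C\eta\sup\varphi .$$

As $\eta\to0$, we have $\psi_\eta(\rho)\to\chi:=1_{\{\rho=0\}}$ and $\rho\psi_\eta'(\rho)\to0$ pointwise. Since $\rho_{in}>0$ a.e., dominated convergence yields
$$\int_Q\Phi\chi\,\partial_t(S\varphi)\ge0 .$$

Take $\varphi=\phi(x)g(t)$, with $g$ in a countable dense subset of $\{g\in C^1[0,\mathcal T]:g\ge0,\ g(\mathcal T)=0\}$. For a.e. $x$ and all these $g$, we obtain

$$\int_0^{\mathcal T}\chi(x,t)\,\partial_t\big(S(x,t)g(t)\big)\,dt\ge0. \tag{25}$$

For a.e. $x$, the function $S(x,\cdot)$ lies in $W^{1,1}(0,\mathcal T)$ and is bounded below by $\min\{s_*,S_{in}(x)\}>0$. By density, (25) extends to all nonnegative $g\in W^{1,1}(0,\mathcal T)$ with $g(\mathcal T)=0$.

Choose $g(t)=(\mathcal T-t)/S(x,t)$. Then (25) reads $\int_0^{\mathcal T}\chi(x,t)\,dt\le0$. Hence $\rho>0$ a.e. in $Q$.

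The approximations satisfy $|\log(\rho_i/\rho)|\le C(1+|z|)$. Fatou's lemma and (18) now give $\rho_i>0$ a.e. for every $i$. Consequently $w_n\to w$ and $z_n\to z$ a.e., with $w$ and $z$ given by the formulas of §1.1.

### 5.2 The limit equations

All coefficients now converge a.e., and $\ell_n,z_n$ converge weakly in $L^2(0,\mathcal T;H^1)$. By (24) and (T2), the mass and entropy fluxes converge weakly in $L^1(Q)$ to the correct limits. Also $r(z_n)\to r(z)$ in $L^1(Q)$. The traces of $\ell_n$ and $z_n$ converge weakly in $L^2(\Gamma)$. So (15) and (19) give (4).

By (18), $T_n^{\beta/2}$ converges strongly in $L^2(Q)$. The trace inequality $\|g\|_{L^2(\partial\Omega)}^2\le C\|g\|_2\|g\|_{H^1}$ then gives $T_n\to T$ in $L^\beta(\Gamma)$. Taking $V=(0,1)$ in (15) yields the first identity in (6).

Since $B(s)^2\le f(0)-f(s)$, the sequence $B(S_n)$ is bounded in $L^2(Q)$ and converges in $L^1(Q)$. Since $|DB(S_n)|\le C\sqrt{T_n\mathcal D_n}$, we get $DB(S_n)\rightharpoonup\partial_tB(S)$ in $L^1(Q)$. By (16) and (T2), the sequences
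$$\frac v{\sqrt{\lambda T}},\qquad L^{1/2}\nabla z,\qquad\sqrt\kappa\,\nabla\ell,\qquad\sqrt{\Phi/T}\,DB(S)$$
converge weakly in $L^2(Q)$ to the corresponding limit expressions.

Thus $\int_Q\mathcal D\varphi$ is lower semicontinuous along the sequence for $\varphi\ge0$; for the term $-r\cdot z$ we use Fatou's lemma. So is $\int_\Gamma\mathcal B\varphi$, because $\mathcal B$ is convex in $(\ell,z)$ and bounded below. Hence (20) gives (5). ∎

## 6. Proof of Theorem 2

We return to the approximate solutions and fix an admissible $\delta$. By (15) and (19), every Lipschitz $\varphi$ satisfies

$$\int_\Omega\big(\varphi DE+\nabla\mathcal K\cdot\nabla\varphi-F\cdot\nabla\varphi\big)+\alpha\int_{\partial\Omega}(T-T_0)\varphi=O\Big(\|\varphi\|_{W^{1,\infty}}\int_\Omega\mathcal E\Big). \tag{26}$$

Here $\mathcal K=\mathcal K(T)$ grows like $T^{\beta+1}$, so (18) does not even bound it in $L^1$. We first control $F$ in terms of $\mathcal K$, and then control $\mathcal K$.

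### 6.1 The enthalpy flux

**Lemma 8.** Under (7), there are functions $G$, bounded in $L^2(Q^\delta)$, and $Z\ge0$, bounded in $L^{1+}(Q^\delta)$, such that $|F|\le G\sqrt{Z+\mathcal K}$ on $Q^\delta$.

*Proof.* We have $|F|\le CP|\nabla P|+CT|\nabla z|$ and $T^2\le C(1+\mathcal K)$. It therefore suffices to find a weight $\varpi>0$ and a function $Z$, bounded in $L^{1+}(Q^\delta)$, with

$$\int_{Q^\delta}\varpi|\nabla P|^2\le C_\delta,\qquad P^2/\varpi\le C(1+Z+\mathcal K). \tag{27}$$

*Case $\beta>5$.* Take $\varpi=1/T$ and $Z=P^2T$. The number $\sigma=\frac{4\beta+1}{3\beta+6}$ exceeds $1$ and satisfies $\frac\sigma\beta+\frac{2\sigma-2/3}{\sigma_0}=1$. By Hölder's inequality,
$$\int_\Omega Z^\sigma\le\|T\|_{3\beta}^\sigma\,\|P\|_{3\sigma_0}^{2\sigma-2/3}\,\|P\|_1^{2/3}.$$
The right side is bounded in $L^1(\delta,\mathcal T)$ by (18) and (22).

*The second case of (7).* Put $\vartheta=\max\{1,2/(\beta-1)\}$. Then
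$$1\le\vartheta\le2,\qquad\gamma>3\vartheta,\qquad1+2/\vartheta\le\beta .$$
Let $\varpi_0=\rho^{\gamma-1-\vartheta}/P_\rho$, so that $\varpi_0\le C\rho^{-\vartheta}$.

Use (21) with $\varphi=1$ and $\psi=\rho^{\gamma-\vartheta}$. Since $DS\ge-C$, we have $(\psi-\rho\psi')DS\le C(1+P)$. Also $S_{in}\psi(\rho_{in})\in L^1(\Omega)$ and $P_\rho\nabla\rho=\nabla P-\rho\nabla T$. Hence
$$\int_Q\lambda\varpi_0|\nabla P|^2\le C+\int_Q\lambda\varpi_0\rho|\nabla T||\nabla P| .$$

Where $T\ge\rho^\vartheta$, we have $\varpi_0\rho^2\le CT^{2/\vartheta-1}$. Where $T<\rho^\vartheta$, we have $\varpi_0\rho\le CT^{1/\vartheta-1}$. In both cases Young's inequality gives
$$\varpi_0\rho|\nabla T||\nabla P|\le\tfrac12\varpi_0|\nabla P|^2+C\frac{|\nabla P|^2}T+CT^{1+2/\vartheta}|\nabla\ell|^2 .$$
After multiplication by $\lambda$, the last two terms are at most $C\mathcal D$. So $\varpi=\varpi_0+1/T$ satisfies the first condition in (27).

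For the second condition, let $\gamma'=\gamma/(\gamma-1)$ and
$$A=\{\rho^{\gamma-1}\ge T\}=\{P\ge\gamma T^{\gamma'}\}.$$
On $A$ we have $\varpi_0\ge cP^{-\vartheta/\gamma}$. Put $\sigma_1=2-\vartheta/\gamma$. Since $\gamma-1\ge\vartheta$,

$$\sigma_1\gamma'=2+\frac{2-\vartheta}{\gamma-1}\le1+\frac2\vartheta\le\beta. \tag{28}$$

Therefore $\hat P=\max\{P,\gamma T^{\gamma'}\}$ satisfies
$$|\nabla\hat P^{\sigma_1/2}|^2\le C\varpi_0|\nabla P|^2+C\kappa|\nabla\ell|^2 .$$
For each $t>\delta$, Chebyshev's inequality gives $\hat P\le C_\delta$ on half of $\Omega$. By (T1), $\hat P$ is bounded in $L^{\sigma_1}(\delta,\mathcal T;L^{3\sigma_1})$, and so is $P\le\hat P$. By (T1) again, $P$ is bounded in $L^{\sigma_1+2/3}(Q^\delta)$.

Since $\gamma>3\vartheta$, we have $\sigma_1+\frac23>2+\frac\vartheta\gamma$. So $Z=P^{2+\vartheta/\gamma}$ is bounded in $L^{1+}(Q^\delta)$, and $P^2/\varpi\le CZ$ on $A$.

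Outside $A$ we have $P\le\gamma\rho T$ and $\varpi\ge c(1+\rho)^{\gamma-1-\vartheta}/T$. Also $3+\vartheta-\gamma\le2-\vartheta$. Using (28),
$$P^2/\varpi\le C(1+\rho)^{2-\vartheta}T^3\le C(1+T)^{3+\frac{2-\vartheta}{\gamma-1}}\le C(1+\mathcal K).\qquad∎$$

### 6.2 The temperature estimate

We use the following theorem of Brenier and McCann; see [10, Theorems 2.12 and 4.8]. Let $e$ be a probability density on $\mathbb R^3$ with bounded support, and let $B_1$ be the unit ball. Then there is a convex function $\psi$ whose gradient pushes $e\,dx$ forward to the uniform probability measure on $B_1$. Moreover $\det\nabla^2\psi=|B_1|\,e$ holds $e\,dx$-a.e., where $\nabla^2\psi$ is the Alexandrov Hessian.

We may take $\psi$ to be $1$-Lipschitz on $\mathbb R^3$: replace it by the supremum of its tangent planes with slope in $\overline{B_1}$. The distributional Laplacian of a convex function is a nonnegative measure that dominates $\operatorname{tr}\nabla^2\psi$. The arithmetic–geometric mean inequality therefore gives

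$$\Delta\psi\ge3(|B_1|e)^{1/3}\quad\text{as measures}. \tag{29}$$

**Lemma 9.** For $\zeta\in C_c^\infty(\Omega)$ with $0\le\zeta\le1$,
$$\int_{Q^\delta}\zeta^{4/3}\mathcal K E^{1/3}\le C+C\|\zeta\|_{C^2}\Big(1+\int_\delta^{\mathcal T}\!\!\int_{\operatorname{supp}\zeta}(|F|+\mathcal K)\Big).$$

*Proof.* Let $M>0$ bound $\int_\Omega E^k$ for all $k\ge0$ and all $n$. Define probability densities
$$e^k=\frac1M\Big(\zeta E^k+\Big(M-\int_\Omega\zeta E^k\Big)\frac{1_\Omega}{|\Omega|}\Big).$$
Let $\psi_k$ be the corresponding $1$-Lipschitz potentials, normalized so that $|\psi_k|\le\operatorname{diam}\Omega$ on $\Omega$. Set $\mathcal M^k=\int x\cdot\nabla\psi_k\,e^k$. Then $|\mathcal M^k|\le C$.

Let $a_k$ be the mean over $B_1$ of the Legendre transform $\psi_k^*$. Fenchel's identity gives $\mathcal M^k=\int\psi_ke^k+a_k$. Integrating Fenchel's inequality $x\cdot\nabla\psi_{k-1}\le\psi_k+\psi_k^*(\nabla\psi_{k-1})$ against $e^{k-1}$ gives $\mathcal M^{k-1}\le\int\psi_ke^{k-1}+a_k$. Hence

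$$\int_\Omega\psi_k\,De^k\le D\mathcal M^k. \tag{30}$$

Put
$$R^k=\|\zeta\|_{C^2}\Big(\int_{\operatorname{supp}\zeta}(|F^k|+\mathcal K^k)+\int_\Omega\mathcal E^k\Big).$$
Taking $\varphi=\zeta$ in (26) and integrating by parts gives $|D\int_\Omega\zeta E^k|\le CR^k$. Next take $\varphi=\zeta\psi_k$ and use
$$\int_\Omega\nabla\mathcal K\cdot\nabla(\zeta\psi_k)=\int_\Omega\nabla(\zeta\mathcal K)\cdot\nabla\psi_k-\int_\Omega\mathcal K\,(2\nabla\zeta\cdot\nabla\psi_k+\psi_k\Delta\zeta).$$
Together with (30), this yields
$$-\int_\Omega\nabla(\zeta\mathcal K^k)\cdot\nabla\psi_k\le M\int_\Omega\psi_k\,De^k+CR^k\le M\,D\mathcal M^k+CR^k .$$

The function $\zeta\mathcal K^k\in W^{1,m}$ is continuous, nonnegative and compactly supported. So the left side equals its integral against the measure $\Delta\psi_k$. By (29), this is at least $c\int_\Omega\zeta\mathcal K^k(\zeta E^k)^{1/3}$. Multiply by $\tau$ and sum over the steps in $(\delta,\mathcal T]$. The terms $D\mathcal M^k$ telescope, and the lemma follows. ∎

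Fix a small $d>0$ and put
$$\Omega_j=\{x\in\Omega:\operatorname{dist}(x,\partial\Omega)>d(1+2^{-j})\},\qquad I_j=1+\int_\delta^{\mathcal T}\!\!\int_{\Omega_j}T^{\beta+4/3}.$$
Choose $\zeta$ equal to $1$ on $\Omega_j$, supported in $\Omega_{j+1}$, with $\|\zeta\|_{C^2}\le C_d4^j$. We have
$$\mathcal KE^{1/3}\ge cT^{\beta+4/3},\qquad|F|\le G^2+Z+\mathcal K,\qquad\mathcal K\le C(1+T^{\beta+1}).$$
Lemmas 8 and 9 and Hölder's inequality therefore give
$$I_j\le C4^jI_{j+1}^{\varsigma},\qquad\varsigma=\frac{\beta+1}{\beta+4/3}<1,$$
with $C$ independent of $j$ and $n$. For fixed $n$ the approximate temperature is bounded, so $\sup_jI_j<\infty$. Iterating gives
$$I_0\le\prod_{j\ge0}(C4^j)^{\varsigma^j}<\infty .$$
Thus, uniformly in $n$,

$$T\ \text{ is bounded in }L^{\beta+4/3}(\Omega'\times(\delta,\mathcal T))\quad\text{for every }\Omega'\Subset\Omega. \tag{31}$$

### 6.3 Passage to the limit

By (31), $\mathcal K(T_n)$ is equi-integrable on $\Omega'\times(\delta,\mathcal T)$. It therefore converges there in $L^1$ to $\mathcal K(T)$. The bound of Lemma 8 holds for each summand of $F_n$, so these summands are equi-integrable too. By (T2), $F_n\rightharpoonup F$ in $L^1$ on that set.

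Passing to the limit in (26) gives (8) for test functions vanishing near $\Gamma$ and near $t=0$. If $s_0>0$, then $\delta=0$ is admissible, and the second restriction is not needed.

Finally, let $\partial\Omega\in C^2$. The distance $\mathsf d$ to $\partial\Omega$ is $C^2$ in a collar of the boundary. Fix a smooth cutoff $\zeta_0$ supported in this collar and equal to $1$ near $\partial\Omega$. For small $d>0$ define
$$\varphi_d=\zeta_0\int_0^{\mathsf d}\min\{s,d\}\,ds\ \in W^{2,\infty}(\Omega).$$
Both $\varphi_d$ and $\nabla\varphi_d$ vanish on $\partial\Omega$. Moreover $\|\varphi_d\|_{W^{1,\infty}}\le Cd$ and $\Delta\varphi_d\ge1_{\{\mathsf d<d\}}-Cd$.

Insert $\varphi_d$ in (26), sum over the steps in $(\delta,\mathcal T]$, and use (16) and Lemma 8. This gives
$$\int_\delta^{\mathcal T}\!\!\int_{\{\mathsf d<d\}}\mathcal K\le C_\delta\,d\,\Big(1+\int_{Q^\delta}\mathcal K\Big).$$
First fix $d$ with $C_\delta d\le\frac12$. Together with (31), this bounds $\int_{Q^\delta}\mathcal K$. The same inequality then shows that the integral over $\{\mathsf d<d\}$ is $O(d)$, uniformly in $n$.

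Hence $\mathcal K(T_n)$ and the summands of $F_n$ are equi-integrable on all of $Q^\delta$. We can now pass to the limit in (26) for test functions with $\partial_n\varphi=0$; the boundary integral converges by §5.2. ∎
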